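\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{eucal}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{assumption}[subsection]{Basic Assumption}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\makeatletter
\let\c@equation\c@subsection
\makeatother
\renewcommand{\theequation}{\thesubsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\capO}{\mathcal{O}}
\newcommand{\capR}{\mathcal{R}}
\newcommand{\capX}{\mathcal{X}}
\newcommand{\capY}{\mathcal{Y}}
\newcommand{\capH}{\mathcal{H}}
\newcommand{\TQ}{\mathsf{TQ}}
\newcommand{\TAQ}{\mathsf{TAQ}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\AlgO}{\mathsf{Alg}_{\capO}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\id}{\mathrm{id}}
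\newcommand{\ctensor}{\mathbin{\widehat{\otimes}}}
\newcommand{\cov}[1]{\langle #1\rangle}
\newcommand{\un}[1]{\underline{#1}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\Tot}{Tot}

\title[The Sullivan conjecture for structured ring spectra]{$\TQ$-homology and the Sullivan conjecture for structured ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $E_\infty$ algebra spectra over a perfect field of positive characteristic, together with their topological Quillen homology (or $\TQ$-homology). We prove the Sullivan conjecture in this setting: the space of maps from a $0$-connected algebra with finitely many nonzero homotopy groups to a $0$-connected algebra with finite $\TQ$-homology is contractible. More generally, and with no connectivity hypothesis, maps into the homotopy completion of an algebra with finite $\TQ$-homology factor uniquely through every square-zero extension.

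This is the spectral algebra analog of Miller's theorem for spaces. It has the following corollaries: (i) a $0$-connected algebra with finite $\TQ$-homology is determined by any one of its connected covers, (ii) Serre's theorem on the nonvanishing of infinitely many homotopy groups holds for commutative ring spectra, and (iii) at each point of positive characteristic, the topological Andr\'e-Quillen homology of a map of truncated connective $E_\infty$ rings is either zero or unbounded. The last statement is a spectral form of Quillen's conjecture on the cotangent complex, and needs no Noetherian hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

A space can be small in two ways: it can have few homotopy groups, or it can have few homology groups. Some of the deepest theorems of unstable homotopy theory say that, at a prime $p$, these two kinds of smallness are incompatible. The central one is the Sullivan conjecture, proved by Miller \cite{Miller}. Structured ring spectra also have homotopy groups and homology groups, the latter given by topological Quillen homology. The aim of this paper is to prove the Sullivan conjecture for $E_\infty$ algebra spectra in characteristic $p$, and to deduce the analogs of theorems of Serre and Neisendorfer and of a conjecture of Quillen. The proof rests on a calculation with the cubical diagrams obtained by iterating the Tate-valued Frobenius.

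\subsection{Topological Quillen homology}
We use the language of $\infty$-categories \cite{HA}, so all limits, colimits, tensor products and mapping spaces are derived.

\begin{assumption}
Throughout, $k$ is a perfect field of characteristic $p>0$ and $\capO$ is the nonunital commutative operad. Unless another base is named, an $\capO$-algebra is a nonunital $E_\infty$ algebra in the category $\Mod_k$ of $k$-module spectra. The functor $X\mapsto k\oplus X$ identifies the category $\AlgO$ of these with the category of augmented $E_\infty$ $k$-algebras.
\end{assumption}

A $k$-module $V$ determines a trivial algebra $\triv(V)$ and a free algebra
\[
  \capO(V)=\bigoplus_{w\geq 1}D_w(V),\qquad D_w(V)=(V^{\otimes w})_{h\Sigma_w}.
\]
The $\TQ$-homology functor $\TQ\colon\AlgO\to\Mod_k$, or derived indecomposables, is the left adjoint of $\triv$; see Basterra \cite{Basterra}. We say that $Y$ has \emph{finite $\TQ$-homology} if $\pi_*\TQ(Y)$ has finite total dimension. The $0$-connected algebras of this kind are those built from finitely many free cells of positive dimension. They play the role of finite complexes, while trivial algebras play the role of Eilenberg-MacLane spaces.

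Harper-Hess \cite{HH} study the tower $Y_w=\tau_w\capO\circ_\capO(Y)$, where $\tau_w\capO$ is the truncation of $\capO$ to arities at most $w$. Its limit $Y^\wedge$ is the \emph{homotopy completion} of $Y$. One has $Y_1\simeq\triv\TQ(Y)$, and there are fiber sequences of $k$-modules
\begin{equation}
\label{eq:layers}
  D_w\TQ(Y)\to Y_w\to Y_{w-1}.
\end{equation}
If $Y$ is $0$-connected then $Y\simeq Y^\wedge$, and the Hurewicz theorem holds for $\TQ$-homology \cite[1.8, 1.12, 4.21]{HH}.

\subsection{Koszul duality}
Ching-Harper \cite{CH} prove that $\TQ$-homology is an equivalence from $0$-connected algebras to $0$-connected coalgebras over the comonad $\K=\TQ\circ\triv$, and they construct a strongly convergent unstable Adams spectral sequence. Their theorem is the $0$-connected case of a conjecture of Francis-Gaitsgory \cite{FG}. Heuts \cite{Heuts} has since disproved the general conjecture. He replaces it with an equivalence, for a modified category of coalgebras, which holds exactly on the homotopy complete algebras.

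These results apply to every operad, and they translate questions about maps of algebras into questions about maps of coalgebras. They leave open what the maps are. For spaces, the corresponding translation is the Bousfield-Kan spectral sequence, and Miller's theorem is its most striking application.

\subsection{The Sullivan conjecture for spaces}
Miller \cite{Miller} proves that the pointed mapping space $\Map_*(B\ZZ/p,Y)$ is contractible for every finite dimensional complex $Y$. Neisendorfer \cite{Neisendorfer} deduces that a simply connected finite complex with finite $\pi_2$ can be recovered, up to $p$-completion, from any one of its connected covers. These results lie behind the older theorem of Serre \cite{Serre} that a simply connected finite complex with nonzero reduced mod $p$ homology has infinitely many nonzero homotopy groups. Unlike the Hurewicz and Blakers-Massey theorems, they all fail rationally, and so they cannot follow from connectivity estimates alone.

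\subsection{The main result}
We call a map $X\to X'$ of $\capO$-algebras a \emph{square-zero extension} if $k\oplus X\to k\oplus X'$ is a square-zero extension of $k$-algebras in the sense of \cite[7.4.1.6]{HA}.

\begin{thm}
\label{MainTheorem}
Let $Y$ be an $\capO$-algebra with finite $\TQ$-homology.
\begin{itemize}
\item[(a)] For every $k$-module $V$, the space $\Map_{\AlgO}(\triv(V),Y^\wedge)$ is contractible.
\item[(b)] Every square-zero extension $X\to X'$ induces a weak equivalence
\[
  \Map_{\AlgO}(X',Y^\wedge)\xrightarrow{\ \simeq\ }\Map_{\AlgO}(X,Y^\wedge).
\]
\item[(c)] If $X$ and $Y$ are $0$-connected and $\pi_iX=0$ for all large $i$, then
\[
  \Map_{\AlgO}(X,Y)\simeq *.
\]
\end{itemize}
\end{thm}

Parts (a) and (b) have no connectivity hypothesis on either variable, and there is no finiteness hypothesis on $V$ or on the groups $\pi_iX$. We know of no earlier proof of the theorem even when $V$ is one dimensional and $Y$ is free on one generator.

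\begin{rem}
The theorem is false in characteristic zero, where the free algebra on a class of odd degree is a trivial algebra. In characteristic $p$, it cannot be checked one layer of \eqref{eq:layers} at a time: the $w$-th layer contributes the space of all $k$-linear maps $\TQ(X)\to D_w\TQ(Y)$, and the theorem asserts that these contributions cancel each other completely. In one respect our statement is narrower than Miller's. Like Sullivan's original conjecture it concerns finite targets, and we do not treat targets with infinitely many cells in a bounded range of dimensions.
\end{rem}

\begin{rem}
Several ingredients of the proof have close precedents. The Tate-valued Frobenius is due to Nikolaus-Scholze \cite{NS}. It has been used to control maps of $E_\infty$ rings over the sphere by Yuan \cite{Yuan}, Carmeli \cite{Carmeli}, and Carmeli-Nikolaus-Yuan \cite{CNY}, in settings where the Segal conjecture is available. Proposition \ref{prop:square_zero} plays the part of Zabrodsky's lemma in \cite{Miller}. The description of Dyer-Lashof operations by modular invariants is due to Madsen \cite{Madsen} and M\`ui \cite{Mui}, and the use of finite subgroups of a formal group to prove exactness statements about power operations is in the spirit of Rezk \cite{Rezk}. The new step is the calculation of the whole Frobenius cube of a free algebra (Theorems \ref{thm:free} and \ref{thm:vanishing}).
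\end{rem}

\subsection{Corollaries of the main result}
Write $X\cov{n}$ for the $n$-connected cover of $X$. The first corollary is the analog of Neisendorfer's theorem. It needs neither a completion nor a condition on low dimensional homotopy groups.

\begin{thm}[Connected covers theorem]
\label{thm:covers}
Let $X,Y$ be $0$-connected $\capO$-algebras, where $Y$ has finite $\TQ$-homology, and let $n\geq 0$. Then
\[
  \Map_{\AlgO}(X,Y)\xrightarrow{\ \simeq\ }\Map_{\AlgO}(X\cov{n},Y\cov{n}).
\]
In particular, two $0$-connected algebras with finite $\TQ$-homology are equivalent as soon as their $n$-connected covers are equivalent for some $n$.
\end{thm}

The next corollary holds over any connective base, for instance the sphere spectrum $\Sph$.

\begin{thm}[Serre theorem]
\label{thm:serre}
Let $\capR\to k$ be a map of connective $E_\infty$ rings and $X$ a $0$-connected $\capO$-algebra in $\capR$-modules. If $k\otimes_\capR\TQ(X)$ is nonzero and has homotopy in only finitely many degrees, then $\pi_iX\neq 0$ for infinitely many $i$.
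\end{thm}

Quillen \cite{Quillen} conjectured that, for a finite type map of Noetherian rings, a cotangent complex of finite projective dimension has projective dimension at most two. This was proved by Avramov \cite{Avramov} for maps of finite flat dimension, by Turner \cite{Turner} over Cohen-Macaulay rings of characteristic two, and recently by Sch\"urg \cite{Schurg} in positive residue characteristic. For the topological cotangent complex $\TAQ(B/A)$ we obtain the following sharper dichotomy.

\begin{thm}[Spectral form of Quillen's conjecture]
\label{thm:quillen}
Let $A\to B$ be a map of connective $E_\infty$ rings, each with only finitely many nonzero homotopy groups, and let $B\to\ell$ be a map to a field of positive characteristic. Then $\ell\otimes_B\TAQ(B/A)$ is either zero or has nonzero homotopy in infinitely many degrees. In particular, if $\TAQ(B/A)$ is perfect and every maximal ideal of $\pi_0B$ has positive residue characteristic, then $\TAQ(B/A)\simeq 0$.
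\end{thm}

Finally, the main theorem has a Koszul dual form.

\begin{thm}[Coalgebra theorem]
\label{thm:coalgebras}
Let $V$ be a $0$-connected $k$-module and $C$ a $0$-connected $\K$-coalgebra with $\pi_*C$ finite dimensional. The space of $\K$-coalgebra maps from the cofree coalgebra $\K(V)$ to $C$ is contractible.
\end{thm}

\subsection{Organization of the paper}
Section \ref{sec:outline} deduces Theorem \ref{MainTheorem} from five subsidiary results. Section \ref{sec:reductions} proves the two that reduce the problem to a trivial source and a free target. Section \ref{sec:cubes} treats the Frobenius cubes of trivial algebras and of the ground field. Section \ref{sec:analysis} calculates the Frobenius cubes of a free algebra. Section \ref{sec:proofs} proves the corollaries.

\section{Outline of the argument}
\label{sec:outline}

The idea is that the Frobenius is coherently null on a trivial algebra, while on a free algebra it is injective in a strong derived sense. We first explain why these two cases suffice.

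\subsection{Reduction to trivial sources and free targets}

\begin{defn}
An $\capO$-algebra $Y$ is \emph{null} if $\Map(\triv(V),Y)\simeq *$ for every $k$-module $V$. A map $X\to X'$ is a \emph{nil equivalence} if $\Map(X',Y)\to\Map(X,Y)$ is a weak equivalence for every null $Y$. An algebra $X$ is \emph{nil} if $X\to 0$ is a nil equivalence.
\end{defn}

Null algebras are closed under limits. Nil algebras and nil equivalences are closed under colimits. The next two propositions are proved in Section \ref{sec:reductions}.

\begin{prop}
\label{prop:square_zero}
Every square-zero extension is a nil equivalence.
\end{prop}

\begin{prop}
\label{prop:targets}
Suppose that $\capO(W)$ is null whenever $\pi_*W$ is finite dimensional and concentrated in positive even degrees. Then $Y^\wedge$ is null for every $Y$ with finite $\TQ$-homology.
\end{prop}

\begin{rem}
\label{rem:covers}
If $X$ is $0$-connected and $n\geq 0$, the Hurewicz theorem exhibits $X\cov{n+1}$ as the fiber of a map $X\cov{n}\to\triv(\Sigma^{n+1}\pi_{n+1}X)$. Hence $X\cov{n+1}\to X\cov{n}$ is a square-zero extension. This holds over any connective base.
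\end{rem}

\subsection{The Frobenius cubes}
For a spectrum $A$, let $tA=A^{tC_p}$ be the Tate construction for the trivial action of the cyclic group $C_p$. The functor $t$ is exact and lax symmetric monoidal. An $E_\infty$ ring $A$ has two natural ring maps to $tA$: the canonical map $c\colon A\to A^{hC_p}\to tA$, and the Frobenius
\[
  \varphi\colon A\to (A^{\otimes p})^{tC_p}\to tA,
\]
which is the Tate diagonal followed by multiplication \cite[IV.1.1]{NS}. The Frobenius of a $k$-algebra need not be $k$-linear, so in this construction we regard all algebras as algebras over $\Sph$.

\begin{defn}
\label{defn:cubes}
Let $\un{n}=\{1,\dots,n\}$. The \emph{Frobenius $n$-cube} $\capX_n(A)$ is the diagram of $E_\infty$ rings, indexed by the subsets of $\un{n}$ and natural in $A$, defined as follows. Put $\capX_0(A)=A$, and let $\capX_{n+1}(A)$ be the map of $n$-cubes
\[
  \capX_n(\varphi)\colon\capX_n(A)\to\capX_n(tA).
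\]
For a nonunital $E_\infty$ ring $A$, let $\capX_n(A)$ be the fiber of $\capX_n(\Sph\oplus A)\to\capX_n(\Sph)$. Let $\kappa_n(A)$ be its total fiber, and put $\kappa(A)=\lim_n\kappa_n(A)$, the limit being taken along restriction to faces. This is a nonunital $E_\infty$ ring with a natural map $\kappa(A)\to\kappa_0(A)=A$.
\end{defn}

The vertex of $\capX_n(A)$ at $S\subset\un{n}$ is $t^SA$, where $t^S$ is a composite of copies of $t$ indexed by $S$, and the copy with the \emph{largest} index is applied first. Since $t$ is exact, $\capX_n$ and $\kappa$ preserve finite limits. The following is proved in Section \ref{sec:cubes}.

\begin{prop}
\label{prop:section}
For all $r,j\geq 0$ there is a nonunital $E_\infty$ ring $X$ such that $k\otimes X\simeq\triv(\Sigma^{-j}k^r)$ and such that $\kappa(X)\to X$ has a section.
\end{prop}

Put $\Lambda_S=\pi_*t^Sk$. The Frobenius maps $\varphi_{T,S}\colon\Lambda_T\to\Lambda_S$, for $T\subset S$, make $\Lambda$ a cube of graded rings. The next proposition, also proved in Section \ref{sec:cubes}, is the only place where we use that $k$ is perfect.

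\begin{prop}
\label{prop:splitting}
The map $\capX_n(\varphi)\colon\capX_n(k)\to\capX_n(tk)$ has a retraction as a map of cubes of spectra.
\end{prop}

\subsection{The Frobenius cubes of a free algebra}
Let $Y=\capO(W)$, where $\pi_*W$ is finite dimensional and concentrated in positive even degrees. Let $P_jY$ be its $j$-th Postnikov section, and put
\begin{equation}
\label{eq:N}
  \capY_n=\lim_j\capX_n(P_jY),\qquad N=\pi_*\capY_n.
\end{equation}
For $A\subset\un{n}$, let $\Lambda^A$ be the subcube of $\Lambda$ whose value at $S$ is $\Lambda_S$ if $A\subset S$, and is zero otherwise. The following theorem, proved in Section \ref{sec:analysis}, is our main calculation.

\begin{thm}
\label{thm:free}
For each $n$, the $n$-cube $N$ of graded abelian groups is isomorphic to a product of shifts of the cubes $\Lambda^A$, $A\subset\un{n}$.
\end{thm}

\begin{thm}
\label{thm:vanishing}
With $Y$ as above, $\lim_j\kappa(P_jY)\simeq 0$.
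\end{thm}

\begin{proof}
Let $Z_n$ be the total fiber of $\capY_n$. We must show that $\lim_nZ_n\simeq 0$. For a cube $G$ of graded abelian groups, let $C_n(G)$ be the cochain complex with
\[
  C_n^q(G)=\prod_{S\subset\un{n},\ |S|=q}G_S
\]
whose differential is the alternating sum of the edge maps. Filtering $\capY_n$ by $|S|$ gives a spectral sequence converging to $\pi_*Z_n$, with $E_2^q=H^qC_n(N)$ for $0\leq q\leq n$.

We claim that the restriction map $C_{n+1}(N)\to C_n(N)$ is zero on cohomology. By Theorem \ref{thm:free}, it is enough to check this for $\Lambda^A$ with $A\subset\un{n+1}$. If $n+1\in A$, then $C_n(\Lambda^A)=0$. Otherwise $C_{n+1}(\Lambda^A)$ is the mapping fiber of the chain map out of $C_n(\Lambda^A)$ given by the edges $\Lambda_S\to\Lambda_{S\cup\{n+1\}}$, $A\subset S\subset\un{n}$. This chain map has a retraction by Proposition \ref{prop:splitting}, and the claim follows from the long exact sequence.

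Thus each map $\pi_*Z_{n+1}\to\pi_*Z_n$ raises filtration. The composite $\pi_*Z_{2n+1}\to\pi_*Z_n$ is therefore zero, and both $\lim$ and $\lim^1$ of the tower $\{\pi_*Z_n\}$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
First let $Y=\capO(W)$ be as above. Let $X$ be as in Proposition \ref{prop:section}, with section $\sigma\colon X\to\kappa(X)$. Sending $f$ to $\kappa(f)\sigma$ factors the identity map of the space $\Map(X,Y)$ of nonunital ring maps as
\[
  \Map(X,Y)\to\Map(X,\kappa(Y))\to\Map(X,Y).
\]
The map $\kappa(Y)\to Y=\lim_jP_jY$ factors through $\lim_j\kappa(P_jY)$, which is zero by Theorem \ref{thm:vanishing}. Hence $\Map(X,Y)\simeq\Map_{\AlgO}(\triv(\Sigma^{-j}k^r),Y)$ is contractible.

The functor $\triv$ preserves sifted colimits, and the modules $\Sigma^{-j}k^r$ generate $\Mod_k$ under sifted colimits. So $\capO(W)$ is null. Part (a) now follows from Proposition \ref{prop:targets}, and part (b) from Proposition \ref{prop:square_zero}. In part (c) we have $Y\simeq Y^\wedge$, and $X\cov{n}\simeq 0$ for large $n$, so the claim follows from (b) and Remark \ref{rem:covers}.
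\end{proof}

\section{Square-zero extensions and descent}
\label{sec:reductions}

In this section we prove Propositions \ref{prop:square_zero} and \ref{prop:targets}.

\begin{proof}[Proof of Proposition \ref{prop:square_zero}]
We work with augmented algebras. Let $B=k\oplus Y$ with $Y$ null. Consider first a split square-zero extension $A\oplus J$, where $J$ is an $A$-module. Fix a map $f\colon A\to B$. The fiber of
\[
  \Map(A\oplus J,B)\to\Map(A,B)
\]
over $f$, as a functor of $J$, takes sifted colimits to limits. If $J=A\otimes V$ for a $k$-module $V$, then $A\oplus J$ is the coproduct $A\otimes(k\oplus\triv(V))$. The fiber is then $\Map(\triv(V),Y)$, which is contractible. By the bar resolution, every $A$-module is a geometric realization of modules of this form. So $A\to A\oplus J$ is a nil equivalence, and so is the projection $A\oplus J\to A$.

Now let $A\to A'$ be any square-zero extension, and let $A_\bullet$ be its \v{C}ech nerve. Geometric realizations are computed in the stable category $\Mod_k$, so $|A_\bullet|\simeq A'$. The first projection $A_q=A\times_{A'}\dots\times_{A'}A\to A$ is a split square-zero extension, because the derivation classifying $A\to A'$ becomes trivial on $A$. By two-out-of-three, every structure map of $A_\bullet$ is a nil equivalence. It follows that
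\[
  \Map(A',B)\simeq\Tot\Map(A_\bullet,B)\simeq\Map(A,B).\qedhere
\]
\end{proof}

The reduction on targets uses the following standard consequence of Goodwillie calculus.

\begin{prop}
\label{prop:descent}
Let $Y\to Z$ be a map of $\capO$-algebras, and let $Z^q=Z\amalg_Y\dots\amalg_YZ$, with $q+1$ copies of $Z$. Then $Y^\wedge\simeq\Tot\,(Z^\bullet)^\wedge$.
\end{prop}

\begin{proof}
The functor $\TQ$ preserves pushouts and $D_i$ is $i$-excisive. By \eqref{eq:layers}, the functor $Y\mapsto Y_w$ is therefore $w$-excisive. The coface $(n+1)$-cube of $Y\to Z^\bullet$ is strongly cocartesian, and $\Tot_n$ is the limit of the punctured coface cube; see \cite[Section 5]{CH}. So $Y_w\simeq\Tot_n(Z^\bullet)_w$ for $n\geq w$. Now take the limit over $n$ and $w$.
\end{proof}

\begin{prop}
\label{prop:metastable}
Suppose that $W=\TQ(Y)$ has homotopy only in degrees $a,\dots,b$, where $a\geq 1$ and $b<2a$. Then $Y^\wedge\simeq\capO(W)$.
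\end{prop}

\begin{proof}
By \eqref{eq:layers}, the fiber of $Y^\wedge\to Y_w$ has no homotopy below degree $(w+1)a$. In particular $Y^\wedge\to W$ is surjective on homotopy, and so has a $k$-linear section. This gives a map $g\colon\capO(W)\to Y^\wedge$.

The composite $\capO(W)\to Y_w$ factors through a map $(\tau_w\capO)(W)\to Y_w$ of $\tau_w\capO$-algebras. That map is an equivalence on the $\TQ$-homology of $\tau_w\capO$-algebras. It is therefore an equivalence, since the completion tower for $\tau_w\capO$ is finite. The connectivities of $\capO(W)\to(\tau_w\capO)(W)$ and $Y^\wedge\to Y_w$ tend to infinity with $w$, so $g$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:targets}]
Let $\pi_*W$ be finite dimensional and concentrated in positive degrees. Split $W=W'\oplus W''$ into its even and odd parts, and apply Proposition \ref{prop:descent} to $\capO(W)\to\capO(W')$. This expresses $\capO(W)$ as a totalization of the algebras $\capO(W'\oplus(\Sigma W'')^{\oplus q})$, which are null by hypothesis. So $\capO(W)$ is null.

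Now let $Y$ have finite $\TQ$-homology, lying in degrees $a,\dots,b$. We use induction on $\nu=\max(0,\,1-a,\,b-2a+1)$. If $\nu=0$, then $Y^\wedge$ is null by Proposition \ref{prop:metastable} and the previous paragraph. If $\nu>0$, apply Proposition \ref{prop:descent} to $Y\to 0$. Here $\TQ(Z^q)=(\Sigma\TQ(Y))^{\oplus q}$ is finite and lies in degrees $a+1,\dots,b+1$. By induction each $(Z^q)^\wedge$ is null, and hence so is $Y^\wedge$.
\end{proof}

\section{Frobenius cubes of trivial algebras and perfect fields}
\label{sec:cubes}

In this section we prove Propositions \ref{prop:section} and \ref{prop:splitting}. We use the fact that on the suspension spectrum $\Sph[T]$ of a space $T$, the Tate diagonal is the composite
\begin{equation}
\label{eq:diagonal}
  \Sph[T]\simeq\Sph[(T^p)^{hC_p}]\to\Sph[T^p]^{hC_p}\to\Sph[T^p]^{tC_p}.
\end{equation}
The two maps agree as lax symmetric monoidal transformations, because $\Sph[-]$ is initial among lax symmetric monoidal functors from spaces to spectra \cite[6.9]{Nikolaus}; compare the proof of \cite[IV.3.1]{NS}.

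\begin{proof}[Proof of Proposition \ref{prop:section}]
For an $E_\infty$ monoid $G$ in spaces, put $hG=G^{hC_p}$. Multiplication gives a natural map $\psi\colon G\simeq(G^p)^{hC_p}\to hG$. Replacing $(t,\varphi)$ by $(h,\psi)$ in Definition \ref{defn:cubes} defines cubes $\capH_n(G)$ of monoids. By \eqref{eq:diagonal}, the Frobenius of $\Sph[G]$ factors naturally through ring maps
\[
  \Sph[G]\xrightarrow{\ \psi\ }\Sph[hG]\to t\Sph[G].
\]
By induction on $n$ we obtain natural maps $\Sph[\capH_n(G)]\to\capX_n(\Sph[G])$. They are compatible as $n$ varies and are the identity at the initial vertex. If $G$ is discrete, then $\capH_n(G)$ is the cube of discrete monoids in which every vertex is $G$ and every edge is $g\mapsto g^p$.

Let $G=\{0,1,g_1,\dots,g_r\}$ be the multiplicative monoid with unit $1$, absorbing element $0$, and $g_ig_{i'}=0$ for all $i,i'$. It retracts onto $G_0=\{0,1\}$ by $g_i\mapsto 0$. Let $X$ be the fiber of $\Sph[G]\to\Sph[G_0]$. The algebra $k\otimes X$ is discrete, with basis $[g_i]-[0]$ and zero multiplication, so it is $\triv(k^r)$.

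The $p$-th power map of $G$ is the retraction onto $G_0$. Hence $\capH_n(G)$ has a subcube $\capH'_n$ with initial vertex $G$ and all other vertices $G_0$. Consider the commutative square of cubes
\[
\begin{array}{ccc}
  \Sph[\capH'_n] & \longrightarrow & \capX_n(\Sph[G])\\
  \downarrow & & \downarrow\\
  \Sph[\capH_n(G_0)] & \longrightarrow & \capX_n(\Sph[G_0]).
\end{array}
\]
The fiber of the left column has initial vertex $X$ and all other vertices zero, so its total fiber is $X$. The fiber of the right column is $\capX_n(X)$. We obtain compatible sections $X\to\kappa_n(X)$, and so a section $X\to\kappa(X)$.

This proves the case $j=0$. For general $j$, use the $j$-fold loop object of $X$ in nonunital rings. The functors $\kappa$, $k\otimes-$ and $\triv$ all preserve loop objects.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:splitting}]
Since $p=0$ in $k$, the map $k^{hC_p}\to tk$ is an isomorphism on homotopy in degrees at most zero. The connective cover of $k^{hC_p}$ is $k$. So the square of $E_\infty$ rings
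\[
\begin{array}{ccc}
  k & \longrightarrow & \tau_{\geq 0}tk\\
  \downarrow & & \downarrow\\
  k^{hC_p} & \longrightarrow & tk
\end{array}
\]
is a pushout of underlying spectra. As $t$ is exact, applying $\capX_n$ gives a pushout square of cubes of spectra. The ring maps $k^{hC_p}\to k$ and $\tau_{\geq 0}tk\to\pi_0tk=k$ both restrict to the identity of $k$. They therefore induce a map $\rho\colon\capX_n(tk)\to\capX_n(k)$ of cubes of spectra.

The Frobenius $k\to tk$ factors through $\tau_{\geq 0}tk$ as a ring map, and it is $a\mapsto a^p$ on $\pi_0$ \cite[IV.1.2]{NS}. Thus $\rho\circ\capX_n(\varphi)$ is obtained by applying $\capX_n$ to the $p$-th power map of $k$. It is an equivalence because $k$ is perfect.
\end{proof}

\section{Homotopical analysis of the Frobenius cubes}
\label{sec:analysis}

In this section we prove Theorem \ref{thm:free}. We give a criterion for a cube of modules to be free, verify it on the span of the iterated Dyer-Lashof operations, and then pass to products of operations.

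\subsection{The coefficient rings}
For $p$ odd, $H^*(C_p^r;\FF_p)$ is the tensor product of an exterior algebra on classes $x_1,\dots,x_r$ of degree one and a polynomial algebra on their Bocksteins $y_1,\dots,y_r$. For $p=2$ it is a polynomial algebra on classes $y_i$ of degree one; in that case all exterior variables below are to be omitted. Let $\omega_r$ be the product of the nonzero $\FF_p$-linear forms in the $y_i$, and put
\[
  H_r=H^*(C_p^r;\FF_p)[\omega_r^{-1}].
\]

For an $E_\infty$ $k$-algebra $A$, the ring $\pi_*tA$ consists of graded Laurent series in $y$ over $\pi_*A$, with an exterior variable $x$ adjoined. By induction, $\Lambda_S$ is an exterior algebra on classes $x_s$, $s\in S$, over a ring $L_S$ of iterated graded Laurent series in classes $y_s$. The ring $L_S$ is a graded field, meaning that its nonzero homogeneous elements are units. We regard $L_S$ as the quotient of $\Lambda_S$ by the nilpotent ideal $(x_s)_{s\in S}$. The classes $x_s,y_s$ give an embedding $H_{|S|}\subset\Lambda_S$.

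\subsection{Free cubes}
A graded $\Lambda_S$-module is \emph{pro-free} if it is a product of shifts of $\Lambda_S$, with the product topology. The generators of the factors form a \emph{topological basis}. Continuous duality $(-)^\vee$ is an anti-equivalence between pro-free modules and free modules, and we use it to define completed tensor products and base change.

By a \emph{module cube} we mean a cube $G$ in which each $G_S$ is a pro-free $\Lambda_S$-module, and each map $G_T\to G_S$ is continuous and semilinear over $\varphi_{T,S}$. We call $G$ \emph{free} if there are families $\mathcal{B}_A$ of homogeneous elements of $G_A$, for $A\subset\un{n}$, such that for each $S$ the images of the families $\mathcal{B}_A$ with $A\subset S$ together form a topological basis of $G_S$. A free module cube is a product of shifts of the cubes $\Lambda^A$.

\begin{prop}
\label{prop:criterion}
A module cube $G$ is free if and only if, for every $S\subset\un{n}$, the map
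\begin{equation}
\label{eq:matching}
  L_S\otimes_{\Lambda_S}G_S^\vee\longrightarrow
  \lim_{T\subsetneq S}L_S\otimes_{\Lambda_T}G_T^\vee
\end{equation}
is surjective. Here the base change is along $\varphi_{T,S}$.
\end{prop}

\begin{proof}
Suppose that families $\mathcal{B}_A$ are given for all $A\subsetneq S$, and that they satisfy the basis condition at every $T\subsetneq S$. Let $C$ be the pro-free $\Lambda_S$-module on their disjoint union. The target of \eqref{eq:matching} is then $L_S\otimes C^\vee$. Since the kernel of $\Lambda_S\to L_S$ is nilpotent, \eqref{eq:matching} is surjective exactly when $G_S^\vee\to C^\vee$ is surjective. Such a surjection splits, and its kernel is projective and hence free. So surjectivity is equivalent to the existence of a family $\mathcal{B}_S$ satisfying the basis condition at $S$. Both implications follow, by induction on $|S|$.
\end{proof}

Let $\Gamma^j(-)$ denote the \emph{truncated symmetric power}: the degree $j$ part of the quotient of the free graded commutative algebra by the $p$-th powers of the elements of even degree, or by all squares if $p=2$. For pro-free modules we use the completed version.

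\begin{prop}
\label{prop:closure}
Free module cubes are closed under products, direct factors, and the functors $\Gamma^j$. They are also closed under extensions which split continuously at each vertex.
\end{prop}

\begin{proof}
The case of products is clear, and the case of direct factors follows from Proposition \ref{prop:criterion}. For an extension, lift the families for the quotient along the splittings, and add the families for the subcube. Finally, $\Gamma^j(G_S)$ has a topological basis consisting of the nonzero monomials of degree $j$ in a topological basis of $G_S$. A monomial in members of $\mathcal{B}_{A_1},\dots,\mathcal{B}_{A_j}$ occurs at $S$ exactly when $S$ contains $A_1\cup\dots\cup A_j$. We assign it to that union.
\end{proof}

\subsection{Power operations}
\label{sec:operations}
Let $Y=\capO(W)$ be as in Theorem \ref{thm:free}. Choose a homogeneous basis of $\pi_*W$, and let $M$ be the homotopy of the free nonunital $E_\infty$ $\FF_p$-algebra on that basis. Thus $\pi_*Y=k\otimes_{\FF_p}M$. Each $P_jY$ is a perfect $k$-module. So the canonical maps $c$ identify $\pi_*t^SP_jY$ with $M_{\leq j}\otimes_{\FF_p}\Lambda_S$, and the cube $N$ of \eqref{eq:N} is a module cube with
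\[
  N_S=M\ctensor\Lambda_S:=\prod_jM_j\otimes_{\FF_p}\Lambda_S.
\]
Its edge maps are multiplicative.

Write $\varphi^z\colon A\to t^zA$ for the $z$-fold composite of Frobenius maps. Let $T\subset S$, $Z=S\setminus T$ and $z=|Z|$. By naturality of $c$ and $\varphi$, the map $N_T\to N_S$ sends $m\in M$ to $\varphi^z(m)$, written in the variables $x_s,y_s$ with $s\in Z$.

We use three standard facts. The first two express that $\varphi$ is the total power operation, normalized by an Euler class so that it preserves degree; see \cite[IV.1]{NS}. The third is the calculation of the homotopy of free algebras \cite[I.4.1]{CLM}.

\begin{itemize}
\item[(i)] For $m\in M$, the coefficients of $\varphi(m)\in M\ctensor H_1$ span the same subspace of $M$ as the Dyer-Lashof operations $\beta^\epsilon Q^im$.
\item[(ii)] Let $x',y'$ be any of the variables of $H_r$, and let $x,y$ be the variables introduced by one further application of $t$. Then
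\[
  \varphi(y')=y'-(y')^p/y^{p-1},\qquad \varphi(x')=x'+\lambda xy'/y
\]
for a constant $\lambda\in\FF_p$.
\item[(iii)] Let $F\subset M$ be the span of all iterated Dyer-Lashof operations on the basis, including the basis itself. Then $M$ is the free nonunital graded commutative algebra (polynomial, if $p=2$) on a set of elements of $F$. These generators, together with the $p^i$-th powers of the polynomial generators for $i\geq 1$, form a basis of $F$.
\end{itemize}

By (i), the modules $F\ctensor\Lambda_S$ form a subcube of $N$. It is a finite sum of subcubes, one for each basis element of $\pi_*W$. Fix a basis element $e$, of degree $2m$. Let $F_r$ be the span of the $r$-fold iterated operations on $e$, which lies in weight $p^r$. Put $d=m$ if $p$ is odd, and $d=2m$ if $p=2$.

\subsection{Modular invariants}
Define additive polynomials with coefficients in $H_r$ by
\[
  \Phi_r(u)=\prod_{y\in\FF_p\{y_1,\dots,y_r\}}(u-y)=u^{p^r}+\sum_{j<r}c_ju^{p^j},
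  \qquad
  \Psi_r(u)=\sum_{j<r}\xi_ju^{p^j},
\]
where the $\xi_j$ are determined by the equations $\Psi_r(y_i)=x_i$. These equations have a unique solution because the Moore determinant $\det(y_i^{p^j})$ is a product of nonzero linear forms. Let $R_r=\FF_p[c_0,\dots,c_{r-1}]$ be the Dickson algebra, in which $c_0=\omega_r$. Let $E_r=\bigoplus_iE_r^i$ be the exterior algebra on $\xi_0,\dots,\xi_{r-1}$.

M\`ui \cite[II.6]{Mui} proves that the image of restriction $H^*(\Sigma_{p^r};\FF_p)\to H^*(C_p^r;\FF_p)$, along the regular representation, is the subalgebra generated by the elements $c_j$, $\omega_r\xi_j$ and $\omega_r\xi_i\xi_j$. Up to sign, these are his invariants $Q_{r,j}$, $R_{r,j}$ and $R_{r,i,j}$. This subalgebra is $\bigoplus_i\omega_r^{\lceil i/2\rceil}R_r\otimes E^i_r$.

By \eqref{eq:diagonal}, applied $r$ times, $\varphi^r(e)$ is represented by the $C_p^r$-equivariant composite
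\[
  S^{2m}\to(S^{2m})^{\wedge p^r}\to Y
\]
of the diagonal and the $p^r$-fold product of $e$. The first map contributes the Euler class of $m$ copies of the reduced complex regular representation, which is $\omega_r^d$. Under the Thom isomorphism, the weight $p^r$ part of the free algebra on $e$ has homotopy $H_*(\Sigma_{p^r};\FF_p)$, and the second map contributes the restriction homomorphism. It follows that
\begin{equation}
\label{eq:B}
  \varphi^r(e)=\sum_\alpha m_\alpha\otimes b_\alpha,
  \qquad\text{with $\{b_\alpha\}$ a basis of}\quad
  B_r:=\bigoplus_i\omega_r^{d+\lceil i/2\rceil}R_r\otimes E_r^i,
\end{equation}
where the elements $m_\alpha\in M$ are linearly independent.

We next record how these formulas compose. Divide the variables of $H_{r+z}$ into $r$ old ones and $z$ new ones. Let $I$ be the ideal generated by the new exterior variables, and put $f_z=\omega_z^{-1}\Phi_z$, written in the new variables. Then
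\begin{equation}
\label{eq:compose}
\begin{gathered}
  \varphi^z(y')=f_z(y'),\qquad \varphi^z(x')\equiv x'\pmod I,\\
  \Phi_{r+z}=\omega_z^{p^r}\cdot(\varphi^z\Phi_r)\circ f_z,\qquad
  \Psi_{r+z}\equiv(\varphi^z\Psi_r)\circ f_z\pmod I.
\end{gathered}
\end{equation}
Here $x',y'$ are old variables, and $\varphi^z$ acts on the coefficients of a polynomial. For a given $z$, the third formula follows from the first by grouping the roots of $\Phi_{r+z}$ into cosets of the span of the new variables. The first follows by induction on $z$ from (ii) and the case $z=1$ of the third. The second is immediate from (ii). The two sides of the fourth agree modulo $I$ on all $r+z$ variables $y_i$, and this determines their coefficients. Comparing linear terms in the third formula gives
\begin{equation}
\label{eq:omega}
  \omega_{r+z}=\omega_z^{p^r}\varphi^z(\omega_r).
\end{equation}

\begin{prop}
\label{prop:dual}
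The elements $m_\alpha$ of \eqref{eq:B} form a basis of $F_r$, so that $B_r$ is the graded dual of $F_r$. The map $\varphi^z\colon F_r\to F_{r+z}\ctensor H_z$ is dual to the map $\Delta\colon B_{r+z}\to B_r\otimes H_z$ characterized as follows: $\Delta(b)=\sum b_\alpha\otimes\lambda_\alpha$ if and only if $b=\sum\varphi^z(b_\alpha)\lambda_\alpha$.
\end{prop}

\begin{proof}
The elements $f_z(y_i')$ are algebraically independent over the field generated by the new polynomial variables. Filtering by powers of $I$ and using \eqref{eq:compose}, we see that the map
\[
  H_r\otimes H_z\to H_{r+z},\qquad b\otimes\lambda\mapsto\varphi^z(b)\lambda,
\]
is injective. Since $\varphi^z$ is continuous and multiplicative,
\[
  \varphi^{r+z}(e)=\sum_\alpha\varphi^z(m_\alpha)\,\varphi^z(b_\alpha).
\]
For $z=1$, injectivity shows that the coefficients of $\varphi^{r+1}(e)$ span the same subspace of $M$ as the coefficients of the elements $\varphi(m_\alpha)$. With (i), this proves the first claim by induction on $r$. The second follows by applying a linear functional on $M$ to the displayed identity.
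\end{proof}

\subsection{Freeness}
Proposition \ref{prop:dual} turns the criterion for freeness into a statement about hyperplanes in general position.

\begin{prop}
\label{prop:F_free}
The module cube $F\ctensor\Lambda$ is free.
\end{prop}

\begin{proof}
It is enough to treat the summand belonging to $e$. Fix $S$ and put $L=L_S$. By Proposition \ref{prop:dual}, the map \eqref{eq:matching} is the direct sum over $r\geq 0$ of the maps
\begin{equation}
\label{eq:matching_B}
  B_r\otimes L\longrightarrow\lim_{\emptyset\neq Z\subset S}B_{r-|Z|}\otimes L,
\end{equation}
where $B_i=0$ for $i<0$. The component $\Delta_Z$ at $Z$ is the map $\Delta$, written in the variables indexed by $Z$, with each $x_s$ set equal to zero.

Put $R=R_r\otimes L$. Dividing by the power of $\omega_r$ in each summand of \eqref{eq:B} identifies $B_r\otimes L$ with $R\otimes E_r$. For $s\in S$ put
\[
  a_s=\Phi_r(y_s)\in R,\qquad \eta_s=\Psi_r(y_s)\in E^1_r\otimes L,
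\]
where now $y_s\in L$ is a scalar. So $a_s$ is an affine function of the $c_j$, and $\eta_s$ is a linear function of the $\xi_j$.

We claim that $\Delta_Z$ is surjective, and that its kernel is the ideal of $R\otimes E_r$ generated by the $a_s$ and $\eta_s$ with $s\in Z$. Let $z=|Z|$. An additive polynomial vanishes on the $y_s$, $s\in Z$, if and only if it has the form $g\circ f_z$ with $g$ additive, and $g$ is then unique. Suppose that $z\leq r$. By \eqref{eq:compose}, $\Delta_Z$ is induced by substituting such composites for $\Phi_r$ and $\Psi_r$. This substitution identifies $R_{r-z}\otimes L$ with $R/(a_s)_{s\in Z}$, and $E_{r-z}\otimes L$ with $(E_r\otimes L)/(\eta_s)_{s\in Z}$. By \eqref{eq:omega} it takes $\omega_r$ to a unit of $L$ times $\omega_{r-z}$, so the powers of $\omega_r$ do not affect the claim. Suppose instead that $z>r$. A monic polynomial of degree $p^r$ cannot have $p^z$ distinct roots, so the $a_s$ generate the unit ideal. This proves the claim.

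Thus \eqref{eq:matching_B} is the map of $R$-modules
\[
  R\otimes E_r\longrightarrow\lim_{\emptyset\neq Z\subset S}(R\otimes E_r)/(a_s,\eta_s)_{s\in Z}.
\]
We check surjectivity after localizing at a prime $\mathfrak p$ of $R$. Let $S_0=\{s\in S: a_s\in\mathfrak p\}$, so that $|S_0|\leq r$. The terms with $Z\not\subset S_0$ vanish at $\mathfrak p$, so it suffices to prove surjectivity with $S_0$ in place of $S$.

Since the Moore determinant is nonzero, the $a_s$ with $s\in S_0$ extend to a set of polynomial generators of $R$. For the same reason the $\eta_s$ extend to a set of exterior generators of $E_r\otimes L$. Each of the ideals in question is spanned by monomials in these generators, so the diagram is a direct sum of diagrams, one for each monomial. Given a monomial, let $S_1$ be the set of those $s\in S_0$ for which neither $a_s$ nor $\eta_s$ occurs in it. The corresponding diagram is $L$ at the nonempty subsets of $S_1$, with identity maps, and is zero elsewhere. Its limit is $L$ if $S_1\neq\emptyset$ and is zero otherwise. In both cases the monomial maps onto a generator. So \eqref{eq:matching_B} is surjective, and Proposition \ref{prop:criterion} applies.
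\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Let $M^{(j)}\subset M$ be the span of the products of at most $j$ elements of $F$. The edge maps of $N$ are multiplicative and preserve $F\ctensor\Lambda$, so the modules $M^{(j)}\ctensor\Lambda_S$ form a subcube of $N$. By (iii), and the base $p$ expansion of exponents, multiplication induces an isomorphism $\Gamma^j(F)\cong M^{(j)}/M^{(j-1)}$. The $j$-th filtration quotient of $N$ is therefore the module cube $\Gamma^j(F\ctensor\Lambda)$. It is free by Propositions \ref{prop:F_free} and \ref{prop:closure}.

Let $M(w)$ be the weight $w$ part of $M$, understood to be zero unless $w$ is a positive integer. The Frobenius multiplies weights by $p$. Hence $N$ is the product, over $w\in\ZZ[1/p]$, of the module cubes
\[
  N(w)\colon\ S\mapsto M(p^{|S|}w)\ctensor\Lambda_S.
\]
On each $N(w)$ the filtration above is finite, and its quotients are direct factors of the cubes $\Gamma^j(F\ctensor\Lambda)$. It splits continuously at each vertex because it comes from a filtration of a graded vector space. By Proposition \ref{prop:closure}, each $N(w)$ is free, and so is $N$.
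\end{proof}

\section{Proofs of the corollaries}
\label{sec:proofs}

In this section we prove Theorems \ref{thm:covers}, \ref{thm:serre}, \ref{thm:quillen} and \ref{thm:coalgebras}.

\begin{proof}[Proof of Theorem \ref{thm:covers}]
By Remark \ref{rem:covers} and Theorem \ref{MainTheorem}(b), restriction gives an equivalence $\Map(X,Y)\simeq\Map(X\cov{n},Y)$. The algebra $Y\cov{n}$ is the fiber of $Y\to P_nY$, and $\Map(X\cov{n},P_nY)$ is contractible. So $\Map(X\cov{n},Y\cov{n})\simeq\Map(X\cov{n},Y)$ as well.
\end{proof}

\begin{prop}
\label{prop:nil}
If $X$ is nil and $\pi_i\TQ(X)=0$ for all large $i$, then $\TQ(X)\simeq 0$.
\end{prop}

\begin{proof}
Suppose otherwise, and let $n$ be the top nonzero degree of $\pi_*\TQ(X)$. Suspensions of nil algebras are nil, so we may assume that $n\geq 1$. Let $Y=\capO(\Sigma^nk)$, so that $P_nY=\triv(\Sigma^nk)$. A nonzero functional on $\pi_n\TQ(X)$ gives an essential map $X\to P_nY$.

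For $i>n$, the algebra $P_iY$ is the fiber of a map $P_{i-1}Y\to\triv(\Sigma^{i+1}\pi_iY)$; see \cite[Section 8]{Basterra} or \cite[7.4.1.28]{HA}. The obstruction to lifting a map from $X$ through this stage lies in $\operatorname{Hom}_k(\pi_{i+1}\TQ(X),\pi_iY)=0$. So there is an essential map $X\to Y$. This is impossible, since $X$ is nil and $Y$ is null by Theorem \ref{MainTheorem}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:serre}]
Suppose that $X\cov{n}\simeq 0$ for some $n$. By Remark \ref{rem:covers}, the map $0\to X$ is a finite composite of square-zero extensions. The same is then true of $0\to k\otimes_\capR X$, so $k\otimes_\capR X$ is nil. Its $\TQ$-homology is $k\otimes_\capR\TQ(X)$, and this contradicts Proposition \ref{prop:nil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quillen}]
Let $k$ be the perfect closure of $\ell$. Then $C=k\otimes_AB$ is an augmented $k$-algebra whose $\TQ$-homology is $k\otimes_B\TAQ(B/A)$. By Proposition \ref{prop:nil}, it is enough to show that the suspension $k\otimes_Ck$ of $C$ is nil.

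The maps $A\to\pi_0A$ and $B\to\pi_0B$ are finite composites of square-zero extensions \cite[7.4.1.28]{HA}. By Proposition \ref{prop:square_zero}, the maps $k\otimes_\Sph A\to k\otimes_\Sph\pi_0A$ and $k\otimes_\Sph B\to k\otimes_\Sph\pi_0B$ are therefore nil equivalences of augmented $k$-algebras. The algebra $C$ is the pushout of $k\leftarrow k\otimes_\Sph A\to k\otimes_\Sph B$. Hence
\[
  C\to C_0:=k\otimes_{\pi_0A}\pi_0B
\]
is a nil equivalence.

The derived tensor product $C_0$ underlies an augmented simplicial commutative $k$-algebra. It is thus built by colimits from the ordinary polynomial ring $k[u]$, augmented at $u=0$. The suspension $k\otimes_{k[u]}k$ has homotopy $k$ in degrees $0$ and $1$ only, so it is nil by Remark \ref{rem:covers} and Proposition \ref{prop:square_zero}. Suspension preserves colimits and nil equivalences. So the suspensions of $C_0$ and of $C$ are nil, as required.

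For the last statement, a perfect $B$-module has bounded fibers, so the fibers of $\TAQ(B/A)$ at all maximal ideals vanish. Nakayama's lemma, applied to the lowest homotopy group, shows that $\TAQ(B/A)\simeq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coalgebras}]
By the main theorem of Ching-Harper \cite{CH}, there is a $0$-connected algebra $Y$ with $C\simeq\TQ(Y)$, and $\TQ$ is fully faithful on $0$-connected algebras as a functor to $\K$-coalgebras. Since $\K(V)=\TQ(\triv(V))$, the space in question is $\Map_{\AlgO}(\triv(V),Y)$. It is contractible by Theorem \ref{MainTheorem}(a).
\end{proof}

\end{document}
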